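\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\TFT}{\mathsf{TFT}}
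\newcommand{\sAlg}{\mathsf{sAlg}}
\newcommand{\sBim}{\mathsf{sBim}}
\newcommand{\sCat}{\mathsf{sCat}}
\newcommand{\smod}{\mathsf{mod}}
\newcommand{\Frob}{\mathsf{Frob}}
\newcommand{\stFrob}{\mathsf{stFrob}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tw}[2]{{}^{#1}\!#2}

\begin{document}

\begin{center}
\textbf{\LARGE Reflection Structures and Spin-Statistics\\[4pt] in Two Dimensions: a Short Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}\noindent
We give a short proof of the theorem of M\"uller and Stehouwer that fully extended two-dimensional topological field theories with reflection structure, spin-statistics and internal fermionic symmetry group $G$ are classified by strongly $\Pi_1(G)$-graded stellar Frobenius algebras. Like the original, the proof starts from the cobordism hypothesis. We replace 2-groups by topological groups, and super algebras by their categories of modules, on which duality, complex conjugation and fermion parity act strictly. The relevant group is then equivalent to a semi-direct product of three factors, which contribute the Frobenius form, the stellar structure and the grading. No cocycles are chosen, and bosonic groups need no separate treatment.
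\end{abstract}

\tableofcontents

\section{Introduction}

In Atiyah's formulation~\cite{Ati88}, a topological field theory is a symmetric monoidal functor out of a bordism category. Two properties of physical theories are missing from this definition: orientation reversal should act by complex conjugation, and a full rotation should act by the fermion parity $(-1)^F$. Following Johnson-Freyd~\cite{JF17} and Freed and Hopkins~\cite{FH21}, one imposes both by asking the functor to be equivariant for
\[
K=\Z_2\times B\Z_2 .
\]
M\"uller and Stehouwer~\cite{MS23} classified the fully extended two-dimensional theories of this kind. They reach their answer through a long computation with weak actions of 2-groups on bicategories. In this paper we set up the problem so that the actions to be computed are strict, which removes most of that computation.

\subsection{Main result}

A \emph{fermionic group} is a Lie group $G$ with a continuous homomorphism $\theta\colon G\to\Z_2$ and a central element $c$ such that $c^2=1$ and $\theta(c)=0$. We allow $c=1$. Such a group determines a spacetime structure group $H\to O_2$ and an action of $K$ on the bordism bicategory $\Bord_2^H$. The group $K$ also acts on the Morita bicategory $\sAlg$ of complex super algebras. A \emph{reflection and spin-statistics field theory} with internal symmetry $G$ is a $K$-equivariant symmetric monoidal functor between the two. These theories form the 2-groupoid
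\[
\TFT_G=\Fun^\otimes(\Bord_2^H,\sAlg)^{hK}.
\]

On the algebraic side, a stellar structure is a Morita invariant substitute for a $*$-structure. The classifying objects are algebras $\bigoplus_{g\in G}A_g$ in which $A_1$ is a stellar Frobenius algebra, $A_g$ is linear or antilinear according to $\theta(g)$, the component $A_c$ implements $(-1)^F$, and paths in $G$ identify components. Section~\ref{Sec:alg} contains the definitions.

\begin{theorem}[Theorem~\ref{th:main}, due to \cite{MS23}]
For every fermionic group $G$, the 2-groupoid $\TFT_G$ is equivalent to the 2-groupoid of strongly $\Pi_1(G)$-graded stellar Frobenius algebras.
\end{theorem}

\subsection{The cobordism hypothesis and the structure of the proof}

Exactly as in~\cite{MS23}, we assume the cobordism hypothesis~\cite{BD95,Lur09} in dimension two. The framed case is proved in~\cite{Pst22}, and for other structure groups one may take the hypothesis as the definition of $\Bord_2^H$. The proof then has four steps.
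\begin{itemize}
\item We enlarge each fermionic group $L$ to a topological group $L^\flat$ in which a new path joins $1$ to $c$. The field theories are the homotopy fixed points of $\Spin_2^\flat\rtimes(\Pin_1^\flat\rtimes G^\flat)$ on semisimple super algebras (Proposition~\ref{prop:three}).
\item On module categories, the operations of duality, conjugation and fermion parity are strictly commuting strict involutions (Lemma~\ref{lem:strict}).
\item The fixed points of $\Spin_2^\flat$ form a covering space, whose fibres are the sets of Frobenius forms. An action on a covering is determined by the action on the base and by maps of sets (Proposition~\ref{prop:frob}).
\item The fixed points of $L^\flat$ for a strict action are $L$-graded objects (Lemma~\ref{lem:graded}). For $L=\Pin_1$ this gives the stellar structure, and for $L=G$ it gives the grading. The factor $(-1)^F$ in the conjugate of a stellar algebra comes from the relation $geg^{-1}=ce$ between an odd $g\in G$ and a reflection $e$ (Proposition~\ref{prop:stellar}).
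\end{itemize}

The original proof passes to $G/\langle c\rangle$, describes the extension $G$ by cochains on a skeletal model, and reassembles $G$ at the end~\cite[Sections 3.4 and 5.4]{MS23}. It computes the induced actions with a theory of exact sequences and semi-direct products of weak 2-groups~\cite[Appendix A]{MS23}. We need none of this, and use only the definitions of that paper. Since we never divide by $c$, our argument includes the case $c=1$, which is discussed there in a separate remark.

Several ideas below are borrowed. The plan of taking fixed points for the spacetime group first and for the internal group last is that of~\cite{MS23}, whose outlook also sketches a homotopy theoretic version of this reduction; see~\cite{FMPS26} for related fixed points in higher dimensions. The relation between $SO_2$-fixed points, the Serre automorphism and Frobenius forms is due to~\cite{Lur09,HSV17,HV19}. The passage from Frobenius algebras to module categories with traces is a super version of~\cite{Hes16}. Strongly graded algebras appear as fixed points in~\cite{Dav11}, and linear stellar algebras were introduced in~\cite{SP09}. A geometric construction of the $\Z_2$-action on extended bordism categories can be found in~\cite{Bru26}.

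\subsubsection*{Conventions}

A $(B,A)$-bimodule is a 1-morphism $A\to B$. Bimodule maps are even, and opposites obey the Koszul sign rule. Juxtaposition denotes composition of 1-morphisms and horizontal composition of 2-morphisms; it binds more tightly than vertical composition $\circ$. We write $\Pin_d$ for $\Pin_d^+$, so that $\Pin_1=\{1,c,e,ce\}\subset\Pin_2$ with $e^2=1$.

A 2-groupoid is a bicategory whose 1-morphisms are equivalences and whose 2-morphisms are invertible. We identify 2-groupoids with homotopy 2-types, so that pseudofunctors, their transformations and modifications model mapping spaces~\cite{Noo07}. If $1\to\Gamma'\to\Gamma\to Q\to1$ is an extension of topological groups and $Y$ is a $\Gamma$-space, the exponential law for $\Map^\Gamma(EQ\times E\Gamma,Y)$ gives
\begin{equation}\label{eq:fubini}
Y^{h\Gamma}\simeq(Y^{h\Gamma'})^{hQ}.
\end{equation}
For a semi-direct product, $Q$ acts on $Y^{h\Gamma'}$ through its action on the pair $(\Gamma',Y)$.

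\section{Topological field theories}

In this section we recall the cobordism hypothesis and use it to write $\TFT_G$ as a threefold homotopy fixed point.

\subsection{The cobordism hypothesis}

For a symmetric monoidal bicategory $\cat B$, let $\cat B^\fd$ be the 2-groupoid of its fully dualisable objects. The cobordism hypothesis~\cite[Section 2.4]{Lur09} identifies $\cat B^\fd$ with the framed field theories, on which $O_2$ acts by changing the framing. It further provides an equivalence
\begin{equation}\label{eq:CH}
\Fun^\otimes(\Bord_2^H,\cat B)\simeq(\cat B^\fd)^{hH},
\end{equation}
natural in $\cat B$ and in the space $BH$ over $BO_2$. We use the standard description of the action; see~\cite[Sections 2.4 and 4.2]{Lur09} and~\cite{SP14,HV19}.
\begin{itemize}
\item[(D)] An object $x$ is part of an essentially unique duality pairing $x^\vee\otimes x\to1$, the value of a semicircle. The group $O_1$ acts by interchanging the two factors.
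\item[(S)] A generator of $\pi_1(SO_2)$ acts by the Serre automorphism $S_x\colon x\to x$, which corresponds under duality to the right adjoint of the pairing. The action makes $S$ compatible with equivalences, symmetric monoidal functors and duals through the uniqueness of adjoints.
\end{itemize}
The last assertion hides no choice. The Serre automorphism is the value of a framed interval, which settles equivalences and functors. Its compatibility with duals is the value of an invertible bordism between two framed intervals. Such a bordism is a square, and its framing is determined by the boundary because $\pi_2(O_2)=0$.

We put $X=\sAlg^\fd$. Its objects are the finite-dimensional semisimple super algebras~\cite[Example 2.5]{Gun16}. The symmetric monoidal action of $K$ on super vector spaces, by conjugation and by the grading operator, induces one on $\sAlg$. By naturality, $O_2\times K$ acts on $X$.

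\subsection{Spacetime structure groups}

The fermionic group $\widehat H=\Pin_2\otimes G$ is the space $(\Pin_2\times G)/\langle(c,c)\rangle$, graded by total degree, with the commutation rule
\begin{equation}\label{eq:comm}
gpg^{-1}=c^{\theta(g)\theta(p)}p\qquad(g\in G,\ p\in\Pin_2).
\end{equation}
The first factor gives a homomorphism $\rho\colon\widehat H\to O_2$. The structure group $H$ is the even part of $\widehat H$. The group $K$ acts on $BH$ as follows: $B\Z_2$ acts through the central element $c$, and $\Z_2$ through conjugation by $e$. The reflection $\rho(e)$ supplies the homotopy which makes this an action over $BO_2$, and hence on $\Bord_2^H$~\cite[Section 4.2]{MS23}.

Let $E$ be the geometric realisation of the groupoid with objects $\pm1$ and a unique morphism from each object to each object, as in~\cite{Seg68}. It is a contractible abelian group of exponent two, and $E/\{\pm1\}=B\Z_2$. In particular we may regard $K$ as a topological group.

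\begin{definition}
For a fermionic group $L$ we set $L^\flat=(L\times E)/\langle(c,-1)\rangle$. It contains $L$ and comes with the homomorphism $L^\flat\to K$, $[g,x]\mapsto(\theta(g),[x])$.
\end{definition}

If $c\ne1$, the projection $L^\flat\to L/\langle c\rangle$ has fibre $E$ and is a homotopy equivalence. For example, $\Spin_2^\flat\simeq SO_2$.

We let $\widehat H^\flat$ act on $X$ through $\rho$ and the homomorphism to $K$. Thus $\Spin_2^\flat$ acts through $SO_2\times B\Z_2$, the element $e$ acts by duality combined with conjugation, and $G^\flat$ acts through $K$. The group $G^\flat$ acts on $\Pin_1^\flat$ and $\Spin_2^\flat$ by~\eqref{eq:comm}, and $\Pin_1^\flat$ acts on $\Spin_2^\flat$ by conjugation.

\begin{proposition}\label{prop:three}
There is an equivalence
$\TFT_G\simeq\bigl((X^{h\Spin_2^\flat})^{h\Pin_1^\flat}\bigr)^{hG^\flat}$.
\end{proposition}

\begin{proof}
The homotopy quotient of $BH$ by $B\Z_2$ is $(BH\times BE)/B\Z_2=BH^\flat$. Its homotopy quotient by $K$ is therefore the classifying space of $H^\flat\rtimes\langle e\rangle=\widehat H^\flat$, mapping to $BO_2$ by $\rho$. In other words, the action of $K$ on $BH$ over $BO_2$ is the one defined by the extension
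\[
1\to H\to\widehat H^\flat\to K\to1 .
\]
By~\eqref{eq:CH} and~\eqref{eq:fubini} we get $\TFT_G\simeq(X^{hH})^{hK}\simeq X^{h\widehat H^\flat}$.

Multiplication is a homomorphism
\[
m\colon\Spin_2^\flat\rtimes(\Pin_1^\flat\rtimes G^\flat)\longrightarrow\widehat H^\flat .
\]
Put $T=\Spin_2\times\Pin_1\times G$. As spaces, the source and target of $m$ are $(T\times E^3)/\Z_2^3$ and $(T\times E)/\Z_2^3$. Here the $i$th generator multiplies the $i$th factor of $T$ by $c$, and the $i$th (respectively the only) copy of $E$ by $-1$. Both actions are free, the second because $c\ne1$ in $\Spin_2$ and in $\Pin_1$. The map $m$ is induced by the product $E^3\to E$, so it is a homotopy equivalence. Now apply~\eqref{eq:fubini} twice.
\end{proof}

\section{Super algebras}\label{Sec:alg}

In this section we recall the algebraic definitions from~\cite[Sections 3.5 and 5.2--5.4]{MS23}. We then pass to a model of $X$ in which their constraint isomorphisms are identities.

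\subsection{Stellar Frobenius algebras}

The generator of $B\Z_2$ acts on a super algebra $A$ by the bimodule $P=A_{(-1)^F}$. It is free as a left module on an even element $(-1)^F$, and $(-1)^Fa=(-1)^{|a|}a(-1)^F$. The constraints of the action are
\begin{equation}\label{eq:P}
NP\cong PN,\quad n\otimes(-1)^F\mapsto(-1)^{|n|}(-1)^F\otimes n,
\end{equation}
for every bimodule $N$, together with the isomorphisms $PP\cong\id$ and $\ol P\cong P\cong P^\op$ which preserve generators. We suppress these from the notation. The Serre automorphism of $A$ is the linear dual $A^*$.

An object of the 2-groupoid $\Frob$ is an algebra $A\in X$ with an even functional $\lambda$ such that the form $\lambda(ab)$ is nondegenerate and $\lambda(ab)=\lambda(ba)$. A 1-morphism is an invertible $(B,A)$-bimodule $N$ for which the naturality isomorphism $B^*\otimes_BN\cong N\otimes_AA^*$ of $S$ satisfies
\begin{equation}\label{eq:frob}
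\lambda_B\otimes n\longmapsto(-1)^{|n|}n\otimes\lambda_A .
\end{equation}
Remark~\ref{rem:explicit} gives an elementary form of this condition. All bimodule isomorphisms are 2-morphisms. We equip $A^\op$ with $\lambda$ and $\ol A$ with $\ol a\mapsto\ol{\lambda(a)}$. The operation $(-)^t=\ol{(-)}{}^\op$ reverses 1-morphisms and preserves the direction of 2-morphisms.

\begin{definition}\label{def:stellar}
The 2-groupoid $\stFrob$ of \emph{stellar Frobenius algebras} has
\begin{itemize}
\item \textbf{Objects:} $A$, $M\colon A^t\to A$ and $\sigma\colon M\Rightarrow M^t$ in $\Frob$ with $\sigma^t\circ\sigma=\id$.
\item \textbf{1-morphisms} (\emph{stellar bimodules}): $N\colon A_1\to A_2$ and $\phi\colon NM_1N^t\Rightarrow M_2$ in $\Frob$ with $\sigma_2\circ\phi=\phi^t\circ N\sigma_1N^t$. They compose by $(N',\phi')(N,\phi)=(N'N,\phi'\circ N'\phi N'^t)$.
\item \textbf{2-morphisms} (\emph{unitary maps}): $\psi\colon N\Rightarrow N'$ with $\phi'\circ\psi M_1\psi^t=\phi$.
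\end{itemize}
\end{definition}

Choosing adjoint inverses turns $t$ into a covariant involution $\dagger$. It is given by $A^\dagger=A^t$ and $N^\dagger=(N^t)^{-1}$, and on a 2-morphism $\alpha$ it is determined by $\alpha^\dagger\alpha^t=\id$.

\begin{lemma}\label{lem:mate}
The 2-groupoid $\stFrob$ is that of homotopy fixed points of $\dagger$ on $\Frob$.
\end{lemma}

\begin{proof}
A fixed point consists of $M\colon A^\dagger\to A$ and $\mu\colon MM^\dagger\Rightarrow\id$. A 1-morphism consists of $N$ and $\phi_e\colon NM_1\Rightarrow M_2N^\dagger$, and a 2-morphism is a map $\psi$. The respective axioms are
\[
\mu M=M\mu^\dagger,\qquad
\mu_2N\circ M_2\phi_e^\dagger\circ\phi_eM_1^\dagger=N\mu_1,\qquad
\phi_e'\circ\psi M_1=M_2\psi^\dagger\circ\phi_e .
\]
The substitution $\sigma=\mu M^t$, $\phi=\phi_eN^t$ is bijective and respects composition. Compose the three axioms horizontally on the right with $\mu^t$, $\phi_e^t$ and $\psi^t$, respectively. This cancels $\mu^\dagger$, $\phi_e^\dagger$ and $\psi^\dagger$, and leaves the three axioms of Definition~\ref{def:stellar}.
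\end{proof}

The \emph{conjugate} of $(A,M,\sigma)$ is defined to be $(\ol A,P\ol M,P\ol\sigma)$. The conjugate of $(N,\phi)$ is $(\ol N,P\ol\phi)$, and that of $\psi$ is $\ol\psi$. For a $*$-algebra this is the rule $\ol a^{\,*}=(-1)^{|a|}\ol{a^*}$. The bimodule $P$ is stellar through the constraint $PMP^t\cong M$. In the variables of Lemma~\ref{lem:mate} these definitions read
\begin{equation}\label{eq:conj}
\ol{(A,M,\mu)}=(\ol A,P\ol M,\ol\mu),\qquad
\ol{(N,\phi_e)}=(\ol N,P\ol{\phi_e}),\qquad
P=(P,\id).
\end{equation}
It will be evident in Section~\ref{Sec:strict} that they form an action of $K$ on $\stFrob$.

\subsection{Fermionically graded algebras}

Pointwise multiplication makes the fundamental groupoid $\Pi_1(G)$ a strict 2-group. We write $\tw{g}{(-)}$ for the identity if $\theta(g)=0$ and for conjugation if $\theta(g)=1$.

\begin{definition}\label{def:gradedalg}
A \emph{strongly $\Pi_1(G)$-graded stellar Frobenius algebra} is a real $G$-graded super algebra $\cat A=\bigoplus_{g\in G}A_g$ with the following structure.
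\begin{enumerate}
\item[(i)] The algebra $A=A_1$ is a complex stellar Frobenius algebra, and $ai=(-1)^{\theta(g)}ia$ for $a\in A_g$. Each $A_g$ is a 1-morphism $\tw gA\to A$ in $\stFrob$, with $A_1$ the identity. Multiplication induces unitary isomorphisms $A_g\otimes_{\tw gA}\tw g{A_h}\to A_{gh}$.
\item[(ii)] There are unitary maps $F_\gamma\colon A_g\to A_{g'}$, functorial in $\gamma\colon g\to g'$, with $F_{\gamma\delta}(ab)=F_\gamma(a)F_\delta(b)$.
\item[(iii)] There is a unitary identification $A_{(-1)^F}\cong A_c$. The image $f$ of $(-1)^F$ satisfies $f^2=1$ and $fa=(-1)^{|a|}af$ for homogeneous $a\in\cat A$.
\end{enumerate}
\end{definition}

We keep the identification in (iii) as data, a variant recommended in~\cite[Section 3.5]{MS23}. Its unitarity means that $A_c$ has the stellar structure of $A_{(-1)^F}$, as it does in~\cite[Section 5.4]{MS23}. We now restate the definition without elements, and spell out the morphisms.

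\begin{definition}\label{def:Gr}
Let $K$ act on a 2-groupoid $Y$, by an involution and a natural automorphism $P$ of the identity. The 2-groupoid $\Gr_G(Y)$ of \emph{$G$-graded objects} has
\begin{itemize}
\item \textbf{Objects:} an object $A\in Y$ together with
\[
A_g\colon\tw gA\to A,\qquad
\mu_{g,h}\colon A_g\,\tw g{A_h}\Rightarrow A_{gh},\qquad
F_\gamma\colon A_g\Rightarrow A_{g'},\qquad
u\colon P\Rightarrow A_c
\]
for $g,h\in G$ and $\gamma\colon g\to g'$ in $\Pi_1(G)$, such that
\begin{enumerate}
\item[(G1)] $A_1=\id$, and $\mu$ is unital and associative;
\item[(G2)] $F$ is functorial, and $F_{\gamma\delta}\circ\mu=\mu\circ F_\gamma\,\tw g{F_\delta}$;
\item[(G3)] $\mu_{c,c}\circ uu=\id$, and $\mu_{c,g}\circ uA_g=\mu_{g,c}\circ A_g\,{}^{g}u$.
\end{enumerate}
\item \textbf{1-morphisms:} $N\colon A\to B$ together with $\phi_g\colon NA_g\Rightarrow B_g\,\tw gN$ such that
\begin{gather*}
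\phi_{gh}\circ N\mu_{g,h}=\mu_{g,h}\,\tw{gh}N\circ B_g\,{}^{g}\phi_h\circ\phi_g\,\tw g{A_h},\\
\phi_{g'}\circ NF_\gamma=F_\gamma\,\tw gN\circ\phi_g,\qquad
\phi_c\circ Nu=uN .
\end{gather*}
\item \textbf{2-morphisms:} $\psi\colon N\Rightarrow N'$ such that $\phi'_g\circ\psi A_g=B_g\,{}^{g}\psi\circ\phi_g$.
\end{itemize}
\end{definition}

The objects of $\Gr_G(\stFrob)$ are exactly the algebras of Definition~\ref{def:gradedalg}. Indeed, an $(A,\tw gA)$-bimodule is a real $(A,A)$-bimodule in which $ai=(-1)^{\theta(g)}ia$, and the real bimodule underlying $A_g\,\tw g{A_h}$ is $A_g\otimes_AA_h$. So (G1) says that $\mu$ makes $\bigoplus A_g$ an algebra as in (i), and (G2) is (ii). Evaluating (G3) on generators gives the two relations in (iii), with the sign coming from~\eqref{eq:P}. Thus $\Gr_G(\stFrob)$ is the 2-groupoid of strongly $\Pi_1(G)$-graded stellar Frobenius algebras.

\subsection{A strict model}\label{Sec:strict}

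A \emph{super category} is a small category enriched in complex super vector spaces. An example is the category $\smod_A$ of finite-dimensional right modules over $A\in X$, with both even and odd module maps. Let $\sCat$ be the strict 2-category whose objects are the super categories equivalent to some $\smod_A$, with enriched equivalences and even natural isomorphisms between them.

The group $O_1\times K$ acts strictly on $\sCat$. The two involutions are $\cat C\mapsto\cat C^\op$ and $\cat C\mapsto\ol{\cat C}$. Both are covariant on functors, and the first sends a natural isomorphism to the opposite of its inverse. The functor $P\colon\cat C\to\cat C$ fixes objects and sends a morphism $a$ to $(-1)^{|a|}a$. It squares to the identity, is preserved by both involutions, and commutes with all functors and even natural isomorphisms, in each case on the nose.

A \emph{trace} on $\cat C$ is a family of even functionals $\lambda\colon\cat C(V,V)\to\C$ such that $\lambda(ab)=\lambda(ba)$ and the resulting pairings of $\cat C(V,W)$ with $\cat C(W,V)$ are nondegenerate.

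\begin{lemma}\label{lem:strict}
There is an $O_1\times K$-equivariant equivalence $X\simeq\sCat$. Isomorphisms $P\Rightarrow S_{\cat C}$ correspond to traces on $\cat C$. Their transport along a functor is given by composing the trace with that functor. Duality leaves the trace unchanged, and conjugation conjugates it.
\end{lemma}

\begin{proof}
We compare both sides inside the symmetric monoidal bicategory $\sBim$ of super categories and bimodules, on which $K$ acts through its action on super vector spaces. It contains $\sAlg$ as the full subbicategory of categories with one object. By naturality, $X$ is $O_2\times K$-equivariantly a union of components of $\sBim^\fd$.

The inclusion of $A$ into $\smod_A$ as the free module is an equivalence in $\sBim$, because every module is a summand of a sum of copies of $A$ and its parity shift. By Morita theory, sending $\Phi\colon\cat C\to\cat D$ to $\cat D(\Phi-,-)$ identifies the equivalences in $\sCat$ with invertible bimodules. Hence $\sCat$ is the same union of components. This identification respects conjugation. It also respects $P$, since the constraints of $P$ fix the even generators $\id_{\Phi V}$ of $\cat D(\Phi-,-)$.

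The bimodule $\cat C(-,-)$ is a duality pairing $\cat C^\op\otimes\cat C\to1$~\cite{DS97}, and $(\Phi^\op,\Phi)$ preserves it through $\cat C(V,W)\cong\cat D(\Phi V,\Phi W)$. Interchanging the factors gives literally the pairing of $\cat C^\op$, and conjugating gives that of $\ol{\cat C}$. The grading operator of the pairing is the map induced by the functor $P$. By (D), the equivalence is therefore $O_1\times K$-equivariant.

The right adjoint of the pairing is its linear dual, so $S_{\cat C}(V,W)=\cat C(W,V)^*$. By the Yoneda lemma, a bimodule map $P\Rightarrow S_{\cat C}$ is given by the images $\lambda\in\cat C(V,V)^*$ of the identity morphisms. They are even and subject to
\[
\lambda(ab)=(-1)^{|a||b|}\lambda(b\,P(a)).
\]
Both sides vanish unless $|a|=|b|$, and then the two signs cancel. The map is invertible exactly when the pairings $\lambda(ab)$ are nondegenerate. By (S), the compatibilities of $S$ with $\Phi$, with duality and with conjugation are the transposes of the above identifications of morphism spaces. This proves the remaining claims.
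\end{proof}

The last paragraph applies equally to an algebra $A\in X$, where it gives $(-1)^F\mapsto\lambda$. In view of~\eqref{eq:P}, condition~\eqref{eq:frob} says that $N$ intertwines the two isomorphisms $P\Rightarrow S$. Hence
\begin{equation}\label{eq:cover}
\Frob=\{(A\in X,\ P\Rightarrow S_A)\}\simeq\{(\cat C\in\sCat,\ \lambda\text{ a trace on }\cat C)\},
\end{equation}
compatibly with $O_1\times K$. On the right the 1-morphisms are the trace-preserving equivalences, and the action is strict.

Lemma~\ref{lem:mate}, the formulas~\eqref{eq:conj} and Definition~\ref{def:Gr} use only composition, the action of $O_1\times K$ and its constraints. They are therefore preserved by equivariant equivalences, and \emph{from now on we use the strict model of $\Frob$}. Then $\stFrob$, in the variables $(M,\mu)$, is a strict 2-category, and~\eqref{eq:conj} is a strict action of $K$ on it.

\begin{remark}\label{rem:explicit}
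Let $N$ be an invertible $(B,A)$-bimodule. The objects $A$ and $N$ of $\smod_A$ have endomorphism algebras $A$ and $B$, and the morphisms between them are $N$ and $N^{-1}$. Condition~\eqref{eq:frob} says that one trace restricts to both $\lambda_A$ and $\lambda_B$. This means $\lambda_B(nn')=\lambda_A(n'n)$ for $n\in N$ and $n'\in N^{-1}$. For a graded algebra it becomes $\lambda(ab)={}^{g}\bigl(\lambda(ba)\bigr)$ for $a\in A_g$ and $b\in A_{g^{-1}}$.
\end{remark}

\section{Computing the homotopy fixed points}

In this section we compute the three fixed points of Proposition~\ref{prop:three}. Two of them are instances of the same lemma, with which we begin.

\subsection{Fixed points for fermionic groups}

\begin{lemma}\label{lem:graded}
Let $K$ act strictly on a 2-groupoid $Y$ which is a strict 2-category, and let $L$ be a fermionic group. Then $Y^{hL^\flat}\simeq\Gr_L(Y)$, naturally in the pair $(L,Y)$.
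\end{lemma}

\begin{proof}
Let $\cat L\subset\Pi_1(L^\flat)$ be the full sub-2-group on the objects $L$. It meets every component. Let $\kappa\colon1\to c$ be the image in $L^\flat$ of a path from $1$ to $-1$ in $E$. Lifting paths to the double cover $L\times E$ shows that, as groups under pointwise multiplication,
\begin{equation}\label{eq:mor}
\Mor\cat L=\Mor\Pi_1(L)\times\{1,\kappa\}.
\end{equation}
The map to $B\Z_2$ is the projection $\epsilon$ onto the second factor.

A homotopy fixed point is a lift of $BL^\flat\to BK$ along the fibration $Y_{hK}\to BK$. Both $Y_{hK}$ and $BK$ are 2-types, so we may replace $BL^\flat$ by $B\cat L$. The homotopy quotient $Y_{hK}$ has the objects of $Y$, 1-morphisms $(j,\tw jA\to B)$ and 2-morphisms $(\epsilon,P^\epsilon N\Rightarrow N')$, where $j,\epsilon\in\Z_2$. So a normalised pseudofunctor lifting $B\cat L\to BK$ is a tuple $(A,A_g,\mu,F)$ satisfying (G1) and (G2), except that now $\gamma$ runs through $\Mor\cat L$ and $F_\gamma\colon P^{\epsilon(\gamma)}A_g\Rightarrow A_{g'}$. Its morphisms are those of Definition~\ref{def:Gr} with the same change and without $u$; compare~\cite[Section 3]{HSV17}.

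Fix $(A,A_g,\mu)$. By (G1), the rule $\alpha\cdot\beta=\mu\circ\alpha\,{}^{g}\beta\circ\mu^{-1}$ is an associative product on the 2-morphisms $\alpha\colon P^\epsilon A_g\Rightarrow A_{g'}$. It satisfies the interchange law with composition, because $P$ is strictly central. Condition (G2) asks $F$ to be a functor and a homomorphism for this product.

By~\eqref{eq:mor}, extending such a homomorphism from $\Pi_1(L)$ to $\cat L$ means choosing $u=F_\kappa\colon P\Rightarrow A_c$ with $u\cdot u=\id$ which commutes with every $F_\gamma$. By the interchange law it suffices that $u$ commute with the identities of the $A_g$, and the extension is automatically a functor. The conditions on $u$ are thus precisely (G3).

Likewise, if $(\phi_g)$ is compatible with $\mu$, then the $\gamma$ for which it is compatible with $F_\gamma$ are closed under products. It is enough to test $\Pi_1(L)$ and $\kappa$, which gives the conditions on 1-morphisms in Definition~\ref{def:Gr}. The 2-morphisms are the same on both sides.
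\end{proof}

\subsection{Spin fixed points and Frobenius algebras}

The group $Q=\Pin_1^\flat\rtimes G^\flat$ acts on $X$ through $O_1\times K$. We let it act on $\Frob$ in the same way.

\begin{proposition}\label{prop:frob}
There is a $Q$-equivariant equivalence $X^{h\Spin_2^\flat}\simeq\Frob$.
\end{proposition}

\begin{proof}
A half turn from $1$ to $c$ in $\Spin_2$ and a path from $1$ to $-1$ in $E$ together give a generating loop $\ell$ of $\Spin_2^\flat$. It acts on $A$ by $PS_A$. The space $B\Spin_2^\flat\simeq\C P^\infty$ arises from $S^2$ by attaching cells of dimension at least four, and these do not affect the sections of a fibration whose fibre is a 2-type. A section over $S^2$ is an object $A$ with a nullhomotopy $\id\Rightarrow PS_A$. By~\eqref{eq:cover}, we obtain $X^{h\Spin_2^\flat}\simeq\Frob$ as covering spaces of $X$.

A $Q$-equivariant covering of $X$ is a functor from the fundamental groupoid of $X_{hQ}$ to sets. This groupoid is generated by the paths in $X$ and the actions of $e$ and of the elements of $G$. It remains to compare the effect of these elements on the fibres.

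An element $g\in G$ centralises $\ell$ and acts by a symmetric monoidal functor, so it sends $\lambda\colon\id\Rightarrow PS_A$ to ${}^{g}\lambda$. The element $e$ inverts $\ell$ and acts by $N\mapsto(N^t)^{-1}$. The two inversions cancel, so $e$ sends $\lambda$ to $\lambda^t\colon\id\Rightarrow(PS_A)^t\cong PS_{A^t}$. By Lemma~\ref{lem:strict}, these are the forms with which we equipped $\tw gA$ and $A^t$.
\end{proof}

\subsection{Pin fixed points and stellar algebras}

The group $G^\flat$ acts on the pair $(\Pin_1^\flat,\Frob)$ through $K$. By~\eqref{eq:comm}, the generator of $\Z_2$ acts by $e\mapsto ce$ on the group and by conjugation on $\Frob$. The factor $B\Z_2$ acts trivially on the group and by $P$ on $\Frob$.

\begin{proposition}\label{prop:stellar}
There is a $K$-equivariant equivalence $\Frob^{h\Pin_1^\flat}\simeq\stFrob$, where $K$ acts on $\stFrob$ by~\eqref{eq:conj}.
\end{proposition}

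\begin{proof}
Apply Lemma~\ref{lem:graded} to $L=\Pin_1$ and the action on $\Frob$ given by $\dagger$ and $P$. It identifies the left hand side with $\Gr_{\Pin_1}(\Frob)$. By naturality, the generator of $\Z_2\subset K$ conjugates all data and relabels them by $e\mapsto ce$, while $B\Z_2$ acts by $(P,\id)$.

Since $\Pin_1^\flat=\langle e\rangle\times E$ and $E$ is contractible, restriction to $\langle e\rangle$ is an equivalence. By Lemma~\ref{lem:mate} its target is $\stFrob$. It has a strict right inverse $s$, which extends $A_e=M$, $\mu_{e,e}=\mu$ and $\phi_e$ by
\[
A_{c^ip}=P^iA_p,\qquad
\mu_{c^ip,\,c^jq}=P^{i+j}\mu_{p,q},\qquad
u=\id,\qquad
\phi_{c^ip}=P^i\phi_p
\]
for $p,q\in\{1,e\}$. All axioms follow from those for $\langle e\rangle$ by whiskering with $P$. Hence $s$ is an equivalence.

The relabelling $e\mapsto ce$ fixes $c$, so the generator of $\Z_2$ preserves the image of $s$. It replaces $A_e$, $\mu_{e,e}$ and $\phi_e$ by
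\[
\ol{A_{ce}}=P\ol M,\qquad
\ol{\mu_{ce,ce}}=\ol\mu,\qquad
\ol{\phi_{ce}}=P\ol{\phi_e}.
\]
These are the formulas~\eqref{eq:conj}. Moreover $s(P,\id)=(P,\id)$, and $s$ is the identity on 2-morphisms. So $s$ is strictly $K$-equivariant.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:main}
For every fermionic group $G$, the 2-groupoid of two-dimensional reflection and spin-statistics field theories with internal symmetry $G$ is equivalent to the 2-groupoid $\Gr_G(\stFrob)$ of strongly $\Pi_1(G)$-graded stellar Frobenius algebras.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:three}, \ref{prop:frob} and~\ref{prop:stellar}, followed by Lemma~\ref{lem:graded} for $L=G$, give
\[
\TFT_G\simeq\bigl((X^{h\Spin_2^\flat})^{h\Pin_1^\flat}\bigr)^{hG^\flat}
\simeq\bigl(\Frob^{h\Pin_1^\flat}\bigr)^{hG^\flat}
\simeq\stFrob^{hG^\flat}
\simeq\Gr_G(\stFrob).\qedhere
\]
\end{proof}

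\begin{remark}
Suppose that $c=1$. Then the element $f$ of Definition~\ref{def:gradedalg} lies in $A_1$, and conjugation by $f$ is the grading operator. The functional $\lambda'(a)=\lambda(fa)$ satisfies $\lambda'(ab)=(-1)^{|a||b|}\lambda'(ba)$. This recovers the graded-symmetric Frobenius form which appears for bosonic groups in~\cite[Section 5.4]{MS23}.
\end{remark}

\end{document}
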